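\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\Bbbk}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}

\title[A product of toric pairs can be obstructed]{A product of toric pairs \\ can be obstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felten, Petracci and Robins showed that, in each dimension $n \geq 3$, a smooth projective toric variety together with its toric boundary can have obstructed deformations. We give a short elementary proof, valid over every field, using the variety $\FF_4 \times \PP^{n-2}$.
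\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\KK$. While reviewing the positive results below, we take it to be algebraically closed of characteristic $0$.

\medskip

Let $X$ be a smooth projective variety and let $D \in |-K_X|$ be a reduced divisor with normal crossings; one calls $(X,D)$ a \emph{log Calabi--Yau pair}. The Bogomolov--Tian--Todorov theorem has an analogue for locally trivial deformations of such pairs \cite{KKP}. Allowing all flat deformations of $D \hookrightarrow X$ leads to the following problem.

\begin{question} \label{question}
Must the deformation functor of a log Calabi--Yau pair be smooth?
\end{question}

As explained in \cite[\S1]{FPR}, it is smooth when
\begin{enumerate}
\item[(i)] $D$ has no singular points, by Iacono \cite{Iacono} and Sano \cite{Sano};
\item[(ii)] $-K_X$ is nef and big, as a consequence of \cite{Sano};
\item[(iii)] $\dim X = 2$, where the main case is due to Friedman \cite{Friedman}.
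\end{enumerate}
In general the answer is no. Felten, Petracci and Robins \cite[Theorem~1.2]{FPR} found counterexamples in every dimension $n \geq 3$, over every field of characteristic $\neq 2$, in which $X$ is toric and $D$ is its \emph{toric boundary}, the reduced complement of the open orbit. They start from a toric threefold which is itself obstructed, as they verify with the cup product formula of Ilten and Turo \cite{IT}. (Ilten and Robins \cite{IR} have since studied such threefolds systematically.) They then lift an obstructed class to the pair by means of the Euler sequence and the torus weights on cohomology.

We prove their theorem with a different example and with no condition on the characteristic. Write $\FF_4$ for the fourth Hirzebruch surface.

\begin{theorem} \label{thm:main}
Let $\KK$ be any field and let $n \geq 3$. Let $D$ be the toric boundary of the smooth projective toric $n$-fold $X = \FF_4 \times \PP^{n-2}$. Then some deformation of $(X,D)$ over $\KK[t]/(t^2)$ does not extend over $\KK[t]/(t^3)$. In particular, the deformations of $(X,D)$ are obstructed.
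\end{theorem}

Here is the argument in outline. There is a first-order deformation of $\FF_4$ along which the equation of the toric boundary extends, while another anticanonical section $\tau$ does not. We use the factor $\PP^{n-2}$ to deform $D$ in such a way that its equation restricts to $t\tau$ on one fibre $\FF_4 \times \{p\}$. This fibre would survive in any second-order extension of the pair. Restricting the equation to it and dividing by $t$ would then extend $\tau$ to first order, which is impossible. No cup product or obstruction space is involved, and the only cohomological input is $\rH^1(\FF_4, \cO_{\FF_4}) = 0$.

The ingredients have precedents. Gross \cite{Gross} obtained obstructed singular Calabi--Yau varieties from a deformation of a projective bundle over $\PP^1$ along which only some anticanonical sections extend. Kim \cite[\S3]{Kim} showed that Poisson structures, that is, anticanonical sections, on $\FF_e$ can be obstructed for $e \geq 4$. Our deformation of $\FF_4$ is the classical one \cite[\S2.3]{KodairaBook}, and the survival of the fibre is an infinitesimal case of Kodaira's stability theorem \cite{Kodaira}, which we check directly.

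\subsection*{Notation and conventions}
From now on $\KK$ is arbitrary. We put $A_i = \KK[t]/(t^{i+1})$. A subscript $i \in \{1,2\}$ on a scheme, a line bundle or a section indicates that it is defined over $A_i$.

\section{Deformations of pairs} \label{sec:pairs}

Let $D$ be an effective Cartier divisor on a variety $X$. A deformation of $(X,D)$ over $A_i$ consists of an $A_i$-scheme $X_i$ and a closed subscheme $D_i \subset X_i$, both flat over $A_i$, with an identification of their reduction modulo $t$ with $D \subset X$.

We use one standard fact about flatness \cite[Corollary to Theorem~22.5]{Matsumura}.
\begin{itemize}
\item[$(*)$] \emph{Let $B$ be a noetherian local ring which is a flat $A_i$-algebra. If the images of $f_1, \dots, f_r \in B$ in $B/tB$ form a regular sequence, then $f_1, \dots, f_r$ is a regular sequence and $B/(f_1, \dots, f_r)$ is flat over $A_i$.}
\end{itemize}

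It follows that the deformations of $D$ inside a given $X_i$ are exactly the zero schemes of sections of line bundles on $X_i$ which cut out $D$ modulo $t$. Indeed, such a zero scheme is flat by $(*)$. Conversely, if $D_i$ is flat with ideal $I$, then $I/tI = \cO_X(-D)$. By Nakayama's lemma $I$ is locally generated by a lift of an equation of $D$, and this lift is a non-zero-divisor by $(*)$. Thus $D_i$ is an effective Cartier divisor.

\section{The example} \label{sec:example}

The only computation takes place on the surface $S = \FF_4$.

\begin{prop} \label{prop:surface}
There is a deformation $S_1$ of $S$ over $A_1$ such that:
\begin{enumerate}
\item some $\sigma_1 \in \rH^0(S_1, \omega_{S_1/A_1}^{-1})$ cuts out the toric boundary of $S$ modulo $t$;
\item some $\tau \in \rH^0(S, \omega_S^{-1})$ does not lift to $\rH^0(S_1, \omega_{S_1/A_1}^{-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
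Take two copies of $\AA^1 \times \PP^1$ over $A_1$, with coordinates $(x,y)$ and $(u,v)$, where $y$ and $v$ are affine coordinates on $\PP^1$. Let $S_1$ be obtained by gluing $\{x \neq 0\}$ to $\{u \neq 0\}$ via
\[
x = u^{-1}, \qquad y = u^4 v - t u^3 .
\]
Then $S_1$ is smooth over $A_1$. Modulo $t$ this is the usual presentation of $\FF_4$, with torus coordinates $x,y$.

On the first chart, the sections of $\omega_{S_1/A_1}^{-1}$ are the bivector fields $f \, \partial_x \wedge \partial_y$ with $f \in A_1[x,y]$ of degree at most $2$ in $y$, and likewise on the second chart. Since $dx \wedge dy = -u^2 \, du \wedge dv$, we have
\[
f \, \partial_x \wedge \partial_y = - f^\dagger \, \partial_u \wedge \partial_v,
\qquad \text{where } f^\dagger = u^{-2} f(u^{-1}, \, u^4 v - t u^3).
\]
So $f$ defines a global section if and only if $f^\dagger$ contains no negative power of $u$. The same criterion, with $t = 0$, applies on $S$.

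(1) As $(xy)^\dagger = uv - t$, the section $\sigma_1 = xy \, \partial_x \wedge \partial_y$ is global. Modulo $t$ its divisor is $\{x=0\} + \{u=0\} + \{y=0\} + \{y=\infty\}$, which is the toric boundary.

(2) For every $g \in \KK[x,y]$ we have
\[
(x^2 y + t g)^\dagger = v - t u^{-1} + t u^{-2} g(u^{-1}, u^4 v).
\]
Setting $t = 0$ shows that $\tau = x^2 y \, \partial_x \wedge \partial_y$ is a global section on $S$. Setting $v = 0$ instead, the last summand involves only powers $u^j$ with $j \leq -2$, so it cannot cancel $-t u^{-1}$. Hence no choice of $g$ gives a global lift of $\tau$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Put $m = n-2 \geq 1$, let $z_0, \dots, z_m$ be the homogeneous coordinates of $\PP^m$, and let $p = [1:0:\dots:0]$. Take $S_1$, $\sigma_1$, $\tau$ as in Proposition~\ref{prop:surface}. Although $\tau$ does not lift to $S_1$, it has an image $t\tau$ under the injection $t \colon \omega_S^{-1} \hookrightarrow \omega_{S_1/A_1}^{-1}$. On $X_1 = S_1 \times_\KK \PP^m$ consider the section
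\[
F_1 = \sigma_1 \, z_0 z_1 \cdots z_m + t\tau \, z_0^{m+1}
\qquad \text{of} \qquad
L_1 = \omega_{S_1/A_1}^{-1} \boxtimes \cO_{\PP^m}(m+1),
\]
and let $D_1$ be its zero scheme. Modulo $t$ the section $F_1$ cuts out $D$, so $(X_1,D_1)$ is a deformation of $(X,D)$ by \S\ref{sec:pairs}. Identify $S_1$ with $S_1 \times \{p\}$, and trivialise $\cO_{\PP^m}(m+1)$ at $p$ by $z_0^{m+1}$. Since $m \geq 1$, the monomial $z_0 \cdots z_m$ vanishes at $p$, and therefore
\begin{equation} \label{eq:restriction}
L_1|_{S_1} = \omega_{S_1/A_1}^{-1}, \qquad F_1|_{S_1} = t\tau .
\end{equation}

Suppose that $(X_1,D_1)$ extends to a deformation $(X_2,D_2)$ over $A_2$. By \S\ref{sec:pairs}, $D_2$ is an effective Cartier divisor. The line bundle $L_2 = \cO_{X_2}(D_2)$ and its canonical section $F_2$ restrict on $X_1$ to $L_1$ and $F_1$.

We first extend the fibre $S_1$ inside $X_2$. Let $U = S \times \AA^m \subset X$ be the open set $\{z_0 \neq 0\}$, and let $U_i \subset X_i$ be the open subscheme with the same underlying space. Flatness gives an exact sequence
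\[
0 \longrightarrow \cO_U \overset{t^2}{\longrightarrow} \cO_{U_2} \longrightarrow \cO_{U_1} \longrightarrow 0 .
\]
As $S$ is a $\PP^1$-bundle over $\PP^1$, we have $\rH^1(U,\cO_U) = \rH^1(S,\cO_S) \otimes_\KK \KK[\AA^m] = 0$. So the functions $z_1/z_0, \dots, z_m/z_0$ on $U_1$ lift to $U_2$. Let $S_2 \subset U_2$ be the common zero scheme of such lifts. It is flat over $A_2$ by $(*)$, and its reduction modulo $t^2$ is $S_1$.

We now divide by $t$. Since $S_2$ is flat, the sequence
\[
0 \longrightarrow L_2|_{S_1} \overset{t}{\longrightarrow} L_2|_{S_2} \longrightarrow L_2|_{S} \longrightarrow 0
\]
is exact. By \eqref{eq:restriction}, its first term is $\omega_{S_1/A_1}^{-1}$, and $F_2|_{S_2}$ maps to zero in its last term. Hence
\[
F_2|_{S_2} = t \tau_1 \qquad \text{for some } \tau_1 \in \rH^0(S_1, \omega_{S_1/A_1}^{-1}).
\]
Reducing modulo $t^2$ and using \eqref{eq:restriction} again, we get $t \cdot (\tau_1|_S) = t\tau$ on $S_1$. The map $t \colon \omega_S^{-1} \to \omega_{S_1/A_1}^{-1}$ is injective, so $\tau_1|_S = \tau$. This contradicts Proposition~\ref{prop:surface}(2). Thus $(X_1,D_1)$ does not extend over $A_2$. \qed

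\begin{remark}
Unlike the varieties in \cite{FPR}, our $X$ is itself unobstructed, because the K\"unneth formula gives $\rH^2(T_X) = \rH^2(T_{\FF_4}) \oplus \rH^2(T_{\PP^m}) = 0$. Moreover, over an algebraically closed field of characteristic $0$, both factors of $(X,D)$ are unobstructed pairs, by cases (ii) and (iii) of the introduction. So unobstructedness of log Calabi--Yau pairs is not preserved by products.
\end{remark}

\end{document}
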